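\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\mf}{\mathfrak}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\def\Irr{{\rm Irr}}
\def\Gal{{\rm Gal}}
\def\GL{{\rm GL}}
\def\PGL{{\rm PGL}}
\def\SL{{\rm SL}}
\def\Mat{{\rm M}}
\def\JL{{\rm JL}}
\def\rN{{\rm N}}
\def\Tr{{\rm Tr}}
\def\Nrd{{\rm Nrd}}
\def\Trd{{\rm Trd}}
\def\rec{{\rm rec}}
\def\der{{\rm der}}
\def\sw{{\rm sw}}
\def\vol{{\rm vol}}
\def\re{{\rm Re}}

\begin{document}

\title{Depth preservation from the Godement--Jacquet functional equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

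\begin{abstract}
We give a short proof of the theorem of Aubert, Baum, Plymen and Solleveld that an
irreducible representation of an inner form of $\GL_n$ over a non-archimedean local
field has the same depth as its Langlands parameter. The proof iterates the
Godement--Jacquet functional equation and makes no use of the theory of simple types.
We also recover their theorem for inner forms of $\SL_n$, under a hypothesis weaker
than essential tameness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field, of any characteristic, and let $D$ be a
central division algebra of dimension $d^2$ over $F$. Put $G = \GL_m (D)$ and $n = md$.
The local Langlands correspondence attaches to every irreducible smooth representation
$\pi$ of $G$ an $n$-dimensional representation $\phi$ of $\bW_F \times \SL_2 (\C)$,
where $\bW_F$ is the Weil group. Both objects have a \emph{depth}. For $\pi$ it is
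measured with the Moy--Prasad filtrations \cite{MoPr1,MoPr2}, and for $\phi$ with the
upper ramification filtration. Aubert, Baum, Plymen and Solleveld
\cite[Theorem 2.9]{ABPS1} proved that
\begin{equation}\label{eq:D}
d(\pi) = d(\phi) ,
\end{equation}
and that $\pi$ and $\phi$ have the same local factors. For the kernel $G_\der$ of the
reduced norm they obtained $d(\pi) \geq d(\phi)$, with equality when $\phi$ is
essentially tame \cite[Corollary 3.4 and Theorem 3.8]{ABPS1}.

The case $D = F$ of \eqref{eq:D} appears in \cite[\S 2.3.6]{Yu} and \cite{ABPS2}, and
some non-split cases are due to Lansky and Raghuram \cite{LaRa}. The difficulty lies
in expressing the conductor of a supercuspidal representation in terms of its depth.
The proofs known to us first locate, inside such a representation, a nondegenerate
representation of the normalizer of a principal order (Bushnell \cite{Bus} for $D = F$,
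Broussous \cite[Appendix]{BaBr} in general). They then apply the theory of non-abelian
Gauss sums of Bushnell and Fr\"ohlich \cite{BuFr}. To identify the resulting number with
the depth, \cite{ABPS1} further uses fundamental strata \cite{Bro}, the classification of
supercuspidal representations \cite{SeSt} and optimal points in the building.

In this paper we reprove the above theorems without any of these tools. The steps are
as follows.
\begin{itemize}
\item We replace the conductor by the degree $a$ of the $\gamma$-factor as a rational
function of $q^{-s}$. This degree is additive under parabolic induction, and the
Steinberg representation needs no special treatment.
\item If $\pi$ has depth $r$, the functional equation shows that a suitable vector
$v \neq 0$ is a linear combination of translates $\pi (g^{-1}) v$, where $g$ runs over a
set $S$ of elements with $|\Nrd (g)| = q^a$ and operator norm at most $q^r$. Thus
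$a \leq nr$.
\item We substitute this relation into itself $k$ times. If $\pi$ is supercuspidal, its
coefficients have compact support modulo the centre, so some product of $k$ elements
of $S$ has norm $O(q^{ka/n})$. For $a < nr$ this produces a point of the building at
which $v$ has depth less than $r$, which is absurd.
\item For $G_\der$ we twist the parameter by a character. A single tame extension of
$F$ does this for reducible and irreducible parameters alike.
\end{itemize}

The iteration in the third step is, as far as we know, new. The other ingredients have
precedents. The test function in the second step is the one that classically turns a
functional equation into a Gauss sum, as in \cite{BuFr,Bus}, but we never have to
evaluate the sum. The passage to a better point of the building is a form of the
existence theorem for minimal $K$-types \cite{Bus,HoMo,MoPr1,Bro}. We prove what we need
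in a few lines, with the norm that Rota and Strang \cite{RoSt} used for the joint
spectral radius. The reduction to supercuspidal representations and the strategy for
$G_\der$ follow \cite{ABPS1}.

\section{The correspondence for inner forms of $\GL_n (F)$}

We write $\mf o_F$ and $\mf p_F$ for the ring of integers of $F$ and its maximal ideal,
and similarly for $D$ and for finite extensions of $F$. The residue field of $F$ has
characteristic $p$ and $q$ elements. The absolute value of $F$ takes the value $q^{-1}$
on uniformizers, and $|\cdot|$ also denotes its extension to $D$. Put $A = \Mat_m (D)$
and $\nu (g) = |\Nrd (g)|$ for $g \in A$. We fix a character $\psi$ of $F$ with
$\psi (\mf p_F) = 1$ and $\psi (\mf o_F) \neq 1$, and let $\psi_A$ be its composition
with the reduced trace $\Trd : A \to F$.

All local factors are nonzero rational functions of $X = q^{-s}$. The \emph{degree} of
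such a function is the degree of its numerator minus that of its denominator.
Equivalently, it is the highest exponent in its Laurent expansion at $X = \infty$. For a
representation $\pi$ and a parameter $\phi$ we put
\[
\sw (\pi) = \deg \gamma (s,\pi,\psi), \qquad \sw (\phi) = \deg \gamma (s,\phi,\psi) .
\]

\subsection{The correspondence and the local factors} \
\label{par:known}

We collect the results from representation theory that will be used. All of them are
also quoted from the earlier literature in \cite{ABPS1}.

Let $\pi \in \Irr (G)$, let $f$ be a matrix coefficient of $\pi$ and let
$h \in C_c^\infty (A)$. By \cite[Theorem 3.3]{GoJa} the integral
\[
Z(s,h,f) = \int_G h(g) f(g) \nu (g)^{s + (n-1)/2} \, dg
\]
converges absolutely for $\re (s) \gg 0$, to a rational function of $X$. These functions
span $L(s,\pi) \C [X,X^{-1}]$, where $L(s,\pi)^{-1}$ is a polynomial in $X$ with
constant term 1. They satisfy
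\begin{equation}\label{eq:FE}
Z(1-s,\hat h,\check f) = (-1)^{n-m} \gamma (s,\pi,\psi) Z(s,h,f) ,
\end{equation}
where $\check f (g) = f(g^{-1})$ and $\hat h (g) = \int_A h(z) \psi_A (gz) \, dz$, for the
self-dual measure. Moreover
\begin{equation}\label{eq:gamma}
\gamma (s,\pi,\psi) = \epsilon (s,\pi,\psi) L(1-s,\pi^\vee) / L(s,\pi) ,
\end{equation}
and $\epsilon (s,\pi,\psi)$ is a monomial in $X$. The $\gamma$-factor of a Langlands
parameter is defined by the same formula \eqref{eq:gamma}.

The correspondence $\pi \mapsto \rec (\pi)$ for $G$ is built from the correspondence
$\rec_F$ for $\GL_n (F)$ \cite{LRS,HaTa,Hen} and the Jacquet--Langlands correspondence
$\JL$ \cite{DKV,Bad1}, see \cite{HiSa,ABPS2}. It is compatible with twists by characters
of $F^\times$. We denote normalized parabolic induction by $\times$.
\begin{itemize}
\item[(a)] Let $\pi$ be an irreducible subquotient of $\pi_1 \times \cdots \times \pi_k$,
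with all $\pi_i$ irreducible. Then $d(\pi) = \max_i d(\pi_i)$ \cite[Theorem 5.2]{MoPr2}
and $\gamma (s,\pi,\psi) = \prod_i \gamma (s,\pi_i,\psi)$ \cite[\S 3]{GoJa}.
\item[(b)] An essentially square-integrable $\delta \in \Irr (G)$ is a subquotient of
$\sigma_1 \times \cdots \times \sigma_k$, where $k$ divides $m$ and the $\sigma_i$ are
unramified twists of one irreducible supercuspidal representation of $\GL_{m/k}(D)$.
See \cite[\S B.2]{DKV} and \cite[\S 2]{Tad}, and \cite{Bad1,BHLS} for positive
characteristic.
\item[(c)] For such a $\delta$, the parameter $\rec (\delta) = \rec_F (\JL^{-1}(\delta))$
is irreducible, and it is bounded on $\bW_F$ if $\delta$ is unitary. It has the same
$\gamma$-factor as $\delta$, because $\gamma$-factors are preserved by $\rec_F$ and by
$\JL$ (\cite{DKV}, \cite[p.~741]{Bad1}).
\item[(d)] Every $\pi \in \Irr (G)$ is the Langlands quotient of a product
$\delta_1 \times \cdots \times \delta_k$ of irreducible essentially square-integrable
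representations. By definition $\rec (\pi) = \bigoplus_i \rec (\delta_i)$.
\item[(e)] In (d), the L-function and the $\epsilon$-factor of $\pi$ are the products of
those of the $\delta_i$ \cite[Theorem 3.4]{Jac}, see also \cite[\S 6]{Bad2}.
\end{itemize}
Property (e) plays no role in the proof of \eqref{eq:D}.

\subsection{The depth of a Langlands parameter} \

Let $\bI_F \supset \bP_F$ be the inertia and wild inertia subgroups of $\bW_F$, and let
$\bW_F^u$ $(u > 0)$ be the ramification subgroups in the upper numbering
\cite[\S IV.3]{Ser}. The depth $d(\phi)$ of a parameter $\phi$ is the least $r \geq 0$
with $\bW_F^u \subset \ker \phi$ for all $u > r$. The next lemma is the familiar relation
between the Swan conductor and the slope.

\begin{lem}\label{lem:galois}
If $(\phi,V)$ is an irreducible $n$-dimensional representation of
$\bW_F \times \SL_2 (\C)$, then $\sw (\phi) = n \, d(\phi)$.
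\end{lem}
\begin{proof}
Let $N$ be the monodromy operator of $\phi$ and put $l = \dim (\ker N)^{\bI_F}$. By
\cite[\S 4.1.6]{Tat} and \cite[\S VI.2]{Ser} (see also \cite{Ulm}), $L(s,\phi)^{-1}$ is a
polynomial of degree $l$ in $X$, and $\epsilon (s,\phi,\psi)$ is a monomial of degree
$a(\phi) - n$, where
\begin{equation}\label{eq:artin}
a(\phi) = n - l + \int_0^\infty \mathrm{codim} \, V^{\bW_F^u} \, du
\end{equation}
is the Artin conductor. As $L(1-s,\phi^\vee)$ has the value 1 at $X = \infty$, its
degree is zero. So $\sw (\phi)$ equals the integral in \eqref{eq:artin}. Each
$V^{\bW_F^u}$ is a subrepresentation of $V$. Hence it is $0$ for $u < d(\phi)$ and $V$
for $u > d(\phi)$.
\end{proof}

\subsection{Norms and the depth of representations of $\GL_m (D)$} \

A \emph{norm} on the right $D$-vector space $D^m$ is a function
$x : D^m \to \R_{\geq 0}$ which vanishes only at $0$ and satisfies
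$x(w + w') \leq \max (x(w),x(w'))$ and $x(w \alpha) = x(w) |\alpha|$ for $\alpha \in D$.
The operator norm $\norm{z}_x = \sup_{w \neq 0} x(zw) / x(w)$ on $A$ is ultrametric and
submultiplicative. For $r \in \R$ it defines lattices
\[
A_{x,r} = \{ z \in A : \norm{z}_x \leq q^{-r} \}, \qquad
A_{x,r+} = \{ z \in A : \norm{z}_x < q^{-r} \} .
\]
The norms are the points of the extended Bruhat--Tits building of $G$ \cite{BrTi}, and
the Moy--Prasad groups are $G_{x,r} = 1 + A_{x,r}$ for $r > 0$ and
$G_{x,r+} = 1 + A_{x,r+}$ for $r \geq 0$ \cite[Appendix A]{BrLe}. The depth of
$(\pi,V) \in \Irr (G)$ is therefore
\begin{equation}\label{eq:depth}
d(\pi) = \min \{ r \geq 0 : V^{G_{x,r+}} \neq 0 \text{ for some norm } x \} .
\end{equation}

In a suitable basis a norm has the form $x(w) = \max_i q^{c_i} |w_i|$ with
$c \in [0,1]^m$, and then $\norm{z}_x = \max_{i,j} q^{c_i - c_j} |z_{ij}|$. (A small
change of $(c,r)$ can only enlarge $A_{x,r+}$. So the condition in \eqref{eq:depth} is
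closed in $(c,r)$, and the minimum exists.) The character $\psi \circ \Trd$ of $D$ is
trivial on $\mf p_D$ and nontrivial on $\mf o_D$, so the annihilator of the ball
$\{ |\alpha| \leq \rho \}$ in $D$ is $\{ |\alpha| < \rho^{-1} \}$. Applying this to each
matrix entry we get
\begin{equation}\label{eq:dual}
A_{x,r}^\perp = A_{x,(-r)+} , \qquad A_{x,r+}^\perp = A_{x,-r} ,
\end{equation}
where $\Lambda^\perp = \{ b \in A : \psi_A (b \Lambda) = 1 \}$.

Since $\Nrd$ is a homogeneous polynomial of degree $n$, there is a constant $C$ with
$\nu (g) \leq C \norm{g}_x^n$ for all $g \in A$. Applying this to high powers of $g$
gives
\begin{equation}\label{eq:det}
\nu (g) \leq \norm{g}_x^n .
\end{equation}

For $B \subset A$ let $B^k$ be the set of products of $k$ elements of $B$, with
$B^0 = \{1\}$. The following construction is that of \cite{RoSt}.

\begin{lem}\label{lem:norm}
Let $B \subset A$ be compact and nonempty, let $x$ be a norm and let $r > 0$. Suppose
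that there is a $k \geq 1$ with $\norm{g}_x < q^{kr}$ for all $g \in B^k$. Then
$B \subset A_{y,-t}$ for some norm $y$ and some $t \in [0,r)$.
\end{lem}
\begin{proof}
By compactness there is a $t \in [0,r)$ with $\norm{g}_x \leq q^{kt}$ for all
$g \in B^k$. Define a norm by
\[
y(w) = \max_{0 \leq j < k} \; \max_{g \in B^j} \; q^{-jt} x(gw) .
\]
Allowing $j = k$ does not change the maximum, because the new terms are at most $x(w)$.
Hence $y(bw) \leq q^t y(w)$ for all $b \in B$.
\end{proof}

\subsection{Conductors of supercuspidal representations} \

First we draw a consequence of the functional equation which holds for every
irreducible representation.

\begin{lem}\label{lem:iterate}
Let $(\pi,V) \in \Irr (G)$ and let $\Lambda \subset A$ be a lattice such that
$1 + \Lambda$ is a subgroup of $G$. Suppose that $v \in V$ and $\beta \in A$ satisfy
\begin{equation}\label{eq:eigen}
\pi (1+z) v = \psi_A (\beta z) v \quad \text{for all } z \in \Lambda .
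\end{equation}
Put $S = \{ g \in \beta + \Lambda^\perp : \nu (g) = q^{\sw (\pi)} \}$. Then, for every
$k \geq 1$, $v$ is a linear combination of the vectors $\pi (g^{-1}) v$ with $g \in S^k$.
\end{lem}
\begin{proof}
Let $h$ be the function supported on $1 + \Lambda$ with $h(1+z) = \psi_A (-\beta z)$.
Then $\hat h$ equals $\vol (\Lambda) \psi_A$ on $\beta + \Lambda^\perp$ and vanishes
elsewhere. Take $f(g) = \lambda (\pi (g) v)$ with $\lambda \in V^\vee$. By
\eqref{eq:eigen}, $Z(s,h,f) = \vol (1 + \Lambda) \lambda (v)$. So for $\re (s) \ll 0$ the
functional equation \eqref{eq:FE} reads
\[
\int_{G \cap (\beta + \Lambda^\perp)} \psi_A (g) \, \lambda (\pi (g^{-1}) v) \,
\nu (g)^{(n+1)/2 - s} \, dg = c \, \gamma (s,\pi,\psi) \lambda (v) ,
\]
with $c \neq 0$ independent of $s$ and $\lambda$. Expand both sides at $X = \infty$. On
the left, the term in $X^j$ comes from the $g$ with $\nu (g) = q^j$. Comparing the
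coefficients of $X^{\sw (\pi)}$, for all $\lambda$, we find
\[
\int_S \psi_A (g) \, \pi (g^{-1}) v \, dg = c' v \quad \text{with } c' \neq 0 .
\]
As $S$ is a compact subset of $G$, the integral is a finite sum. This is the case
$k = 1$. The general case follows by substituting this expression for $v$ into itself.
\end{proof}

\begin{prop}\label{prop:cusp}
If $(\pi,V) \in \Irr (G)$ is supercuspidal, then $\sw (\pi) = n \, d(\pi)$.
\end{prop}
\begin{proof}
Put $a = \sw (\pi)$ and $r = d(\pi)$, and choose a norm $x$ with $V^{G_{x,r+}} \neq 0$.
Apply Lemma \ref{lem:iterate} to a nonzero vector of this space, with
$\Lambda = A_{x,r+}$ and $\beta = 0$. It shows that $\Lambda^\perp = A_{x,-r}$ contains
an element $g$ with $\nu (g) = q^a$, so $a \leq nr$ by \eqref{eq:det}. Also $a \geq 0$,
by property (c) and Lemma \ref{lem:galois}.

Suppose that $a < nr$. Then $r > 0$, and $G_{x,r}$ acts on $V^{G_{x,r+}}$ through the
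finite abelian group $G_{x,r} / G_{x,r+} \cong A_{x,r} / A_{x,r+}$. Let $v \neq 0$ be a
common eigenvector. By \eqref{eq:dual} it satisfies \eqref{eq:eigen} with
$\Lambda = A_{x,r}$ and some $\beta \in A_{x,-r}$. Put
\[
B = \beta + \Lambda^\perp = \beta + A_{x,(-r)+} .
\]
Choose $\lambda \in V^\vee$ with $\lambda (v) \neq 0$. For every $k \geq 1$,
Lemma \ref{lem:iterate} provides a $g_k \in B^k$ with
\[
\nu (g_k) = q^{ka} \quad \text{and} \quad \lambda (\pi (g_k^{-1}) v) \neq 0 .
\]
Because $\pi$ is supercuspidal, the $g_k$ stay in a compact subset of $G / F^\times$. On
that subset the continuous function $\norm{g}_x \nu (g)^{-1/n}$ is bounded, say by $C$.
For large $k$ we obtain
\[
\norm{g_k}_x \leq C q^{ka/n} < q^{kr} .
\]
The elements of $B$ have norm at most $q^r$ and their differences have norm less than
$q^r$. Changing one factor at a time, we see that the difference of two elements of
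$B^k$ has norm less than $q^{kr}$. Therefore $\norm{g}_x < q^{kr}$ for \emph{all}
$g \in B^k$.

Now Lemma \ref{lem:norm} gives a norm $y$ and a $t \in [0,r)$ such that $A_{y,-t}$
contains $B$, and hence contains both $\beta$ and $\Lambda^\perp$. By \eqref{eq:dual},
$A_{y,t+} \subset \Lambda$ and $\psi_A (\beta z) = 1$ for all $z \in A_{y,t+}$. Then
\eqref{eq:eigen} says that $G_{y,t+}$ fixes $v$. So $d(\pi) \leq t < r$, a contradiction.
\end{proof}

\subsection{Preservation of depth} \

\begin{thm}\label{thm:GL}
Let $\pi \in \Irr (\GL_m (D))$ and $\phi = \rec (\pi)$. Then $d(\pi) = d(\phi)$.
Furthermore $\pi$ and $\phi$ have the same L-functions, $\epsilon$-factors and
$\gamma$-factors.
\end{thm}
\begin{proof}
By (a), (d) and (e) we may assume that $\pi$ is essentially square-integrable. Let
$\sigma_1, \ldots, \sigma_k$ be as in (b). They differ by unramified twists, so they
have a common depth, which is $d(\pi)$ by (a). Using in turn Lemma \ref{lem:galois},
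(c), (a) and Proposition \ref{prop:cusp}, we get
\[
n \, d(\phi) = \sw (\phi) = \sw (\pi) = \sum_{i=1}^k \sw (\sigma_i) =
\sum_{i=1}^k \frac{n}{k} \, d(\sigma_i) = n \, d(\pi) .
\]
This proves the assertion about depths.

The $\gamma$-factors agree by (c), for any nontrivial additive character. We recall the
standard argument by which they determine the other two factors. After an unramified
twist we may assume that $\pi$ is unitary. Put $G^{(j)} = \{ g : \nu (g) = q^{-j} \}$, so
that
\[
Z(s + 1/2,h,f) = \sum\nolimits_j z_j X^j , \qquad
z_j = \int_{G^{(j)}} h(g) \nu (g)^{n/2} f(g) \, dg .
\]
Since $\nu (g)^n dg$ is a Haar measure on $A$, we have $h \nu^{n/2} \in L^2 (G)$. The
$L^2$-norm of $f$ on $G^{(j)}$ is finite and periodic in $j$. By the Cauchy--Schwarz
inequality $z_j \to 0$ as $j \to \infty$, so the rational function $\sum_j z_j X^j$ has no
pole with $0 < |X| \leq 1$. Thus $L(s,\pi)$, and likewise $L(s,\pi^\vee)$, has no pole with
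$\re (s) \geq 1/2$. The same is true of $L(s,\phi)$ and $L(s,\phi^\vee)$, because
$\phi (\bW_F)$ is bounded.

So no cancellation occurs in \eqref{eq:gamma}, for $\pi$ or for $\phi$. In both cases the
zeros of $L(s,\cdot)^{-1}$ are exactly those of the $\gamma$-factor, with multiplicities.
Hence $L(s,\pi) = L(s,\phi)$. The poles of the $\gamma$-factor give
$L(s,\pi^\vee) = L(s,\phi^\vee)$ in the same way, and then the $\epsilon$-factors agree by
\eqref{eq:gamma}.
\end{proof}

The conductor formula conjectured in \cite{LaRa} and proved in \cite[Theorem 2.7]{ABPS1}
now comes out as a consequence. For our $\psi$, the conductor of $\pi$ is
$f(\pi) = n + \deg \epsilon (s,\pi,\psi)$.

\begin{cor}
If $\pi \in \Irr (G)$ is essentially square-integrable, then
\[
d(\pi) = d(\JL^{-1}(\pi)) = \max \{ 0, f(\pi)/n - 1 \} .
\]
\end{cor}
\begin{proof}
Both representations have the same parameter $\phi$. By Theorem \ref{thm:GL} and
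\eqref{eq:artin}, $f(\pi) = n - l + n \, d(\phi)$. Here $l \geq 0$, and $l = 0$ if
$d(\phi) > 0$.
\end{proof}

\section{The correspondence for inner forms of $\SL_n (F)$}

\subsection{The L-packets} \

Let $\phi : \bW_F \times \SL_2 (\C) \to \PGL_n (\C)$ be a Langlands parameter which is
relevant for $G_\der$. It lifts to a parameter $\overline \phi = \rec (\overline \pi)$
for $G$. The restriction of $\overline \pi$ to $G_\der$ is a finite direct sum of
$G$-conjugate irreducible representations, and by definition these form the L-packet
$\Pi_\phi (G_\der)$ \cite{HiSa,ABPS2}. We identify the characters of $F^\times$ with those
of $\bW_F$. Replacing $\overline \phi$ by $\overline \phi \otimes \chi$ replaces
$\overline \pi$ by $\overline \pi \otimes \chi \circ \Nrd$, and leaves the packet
unchanged. One calls $\phi$ \emph{essentially tame} if some maximal torus of
$\PGL_n (\C)$ contains $\phi (\bP_F)$.

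\subsection{Depth and restriction to $G_\der$} \

The depth of a representation of $G_\der$ is given by \eqref{eq:depth}, with the groups
$G'_{x,r+} = G_{x,r+} \cap G_\der$. For completeness we include a proof of the following
fact from \cite[\S 1]{BuKu} and \cite[Proposition 3.3]{ABPS1}.

\begin{lem}\label{lem:res}
For every $\pi \in \Pi_\phi (G_\der)$ we have
$d(\pi) = \min_\chi d(\overline \pi \otimes \chi \circ \Nrd)$, where $\chi$ runs over the
characters of $F^\times$.
\end{lem}
\begin{proof}
Let $V$ be the space of $\overline \pi$. The members of the packet are $G$-conjugate, so
they have the same depth. This is the least $r$ such that $V^{G'_{x,r+}} \neq 0$ for some
$x$. The group $G_{x,r+}$ acts on $V^{G'_{x,r+}}$ through the compact subgroup
$\Nrd (G_{x,r+})$ of $F^\times$, and every character of that subgroup extends to
$F^\times$. Thus $V^{G'_{x,r+}} \neq 0$ if and only if some
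$\overline \pi \otimes \chi \circ \Nrd$ has a nonzero vector fixed by $G_{x,r+}$.
\end{proof}

\subsection{Depth and lifts of Langlands parameters} \

Let $E/F$ be a finite tamely ramified Galois extension with ramification index $e$, and
put $U_E^j = 1 + \mf p_E^j$. We need the following from
\cite[Chapters III, IV, XI and XV]{Ser}. The trace $\mf o_E \to \mf o_F$ is surjective, and
$\bW_F^u = \bW_E^{eu}$ for $u > 0$. The reciprocity map $\bW_E \to E^\times$ is
Galois-equivariant and maps $\bW_E^u$ onto $U_E^{\lceil u \rceil}$. Restriction of
characters from $\bW_F$ to $\bW_E$ corresponds to composition with the norm $\rN_{E/F}$.

The next lemma descends a character along the norm, as is done in
\cite[Lemma A.1]{BuHe} and \cite[Theorem 3.8]{ABPS1}.

\begin{lem}\label{lem:twist}
Suppose that $\overline \phi |_{\bP_F}$ contains a one-dimensional representation and
that $d(\overline \phi) > d(\phi)$. Then
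$d(\overline \phi \otimes \chi^{-1}) < d(\overline \phi)$ for some character $\chi$ of
$\bW_F$.
\end{lem}
\begin{proof}
Put $r = d(\overline \phi) > 0$. Since $r > d(\phi)$, the group $\bW_F^r$ acts in
$\overline \phi$ by scalars, that is, by a $\bW_F$-invariant character $\xi$. It suffices
to extend $\xi$ to a character $\chi$ of $\bW_F$. For then
$\overline \phi \otimes \chi^{-1}$ is trivial on $\bW_F^r$, and hence on $\bW_F^u$ for some
$u < r$, because the ramification filtration of a finite Galois group is left continuous.

As $\overline \phi (\bI_F)$ is finite, the centre $Z$ of $\overline \phi (\bW_F)$ contains
the image of a positive power of Frobenius, so it has finite index. The preimage of
$Z \, \overline \phi (\bP_F)$ in $\bW_F$ is therefore the Weil group of a finite tamely
ramified Galois extension $E/F$. By assumption $\bP_F$ has a nonzero eigenspace, and the
abelian group $Z$ preserves it. So $\overline \phi |_{\bW_E}$ contains a character
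$\theta$, which necessarily extends $\xi$.

Regard $\theta$ as a character of $E^\times$ and put $j = \lceil er \rceil \geq 1$. Then
$\theta$ is trivial on $U_E^{j+1}$, and its restriction to $U_E^j$ is invariant under
$\Gamma = \Gal (E/F)$. So $\eta (z) = \theta (1+z)$ is a $\Gamma$-invariant character of
$\mf p_E^j / \mf p_E^{j+1}$. Choose $c \in \mf o_E$ with $\Tr_{E/F}(c) = 1$. For
$z \in \mf p_E^j$ we have
\[
\eta (z) = \prod_{\tau \in \Gamma} \eta (\tau (c) z) =
\prod_{\tau \in \Gamma} \eta (c \, \tau^{-1}(z)) = \eta (c \, \Tr_{E/F}(z)) .
\]
Since $\rN_{E/F}(1+z) \equiv 1 + \Tr_{E/F}(z)$ modulo $\mf p_E^{j+1}$, it follows that
$\theta$ is trivial on $U_E^j \cap \ker \rN_{E/F}$. Hence $\theta = \chi \circ \rN_{E/F}$
on $U_E^j$, for a character $\chi$ of the compact group $\rN_{E/F}(U_E^j)$. Extend $\chi$
to $F^\times$. As a character of $\bW_F$, it agrees with $\theta$, and so with $\xi$, on
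$\bW_E^{er} = \bW_F^r$.
\end{proof}

\begin{thm}\label{thm:SL}
Let $\phi$ be relevant for $G_\der$ and let $\pi \in \Pi_\phi (G_\der)$. Then
$d(\pi) \geq d(\phi)$. Equality holds if $\phi (\bP_F)$ fixes a point of
$\mathbb P^{n-1}(\C)$. In particular it holds if $\phi$ is essentially tame, and it holds
for every $\phi$ if $p$ does not divide $n$.
\end{thm}
\begin{proof}
Lemma \ref{lem:res} and Theorem \ref{thm:GL} give
$d(\pi) = \min_\chi d(\overline \phi \otimes \chi)$. Choose the lift $\overline \phi$ so
that it attains this minimum. Then $d(\pi) = d(\overline \phi) \geq d(\phi)$, because
$\ker \overline \phi \subset \ker \phi$. A fixed point of $\phi (\bP_F)$ in
$\mathbb P^{n-1}(\C)$ is a one-dimensional subrepresentation of
$\overline \phi |_{\bP_F}$. If there is one, Lemma \ref{lem:twist} and the minimality of
$d(\overline \phi)$ force equality.

A maximal torus of $\PGL_n (\C)$ has a fixed point, which settles the essentially tame
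case. Finally, the irreducible representations of the finite $p$-group
$\overline \phi (\bP_F)$ have $p$-power dimension. So if $p \nmid n$, a one-dimensional
one occurs in $\C^n$.
\end{proof}

\begin{thebibliography}{ABPS2}

\bibitem[ABPS1]{ABPS1} A.-M. Aubert, P. Baum, R. Plymen, M. Solleveld,
Depth and the local Langlands correspondence, in: \emph{Arbeitstagung Bonn 2013},
Progr. Math. 319, Birkh\"auser, 2016, 17--41. Numbering as in arXiv:1311.1606.

\bibitem[ABPS2]{ABPS2} A.-M. Aubert, P. Baum, R. Plymen, M. Solleveld,
The local Langlands correspondence for inner forms of $\SL_n$,
Res. Math. Sci. 3 (2016); arXiv:1305.2638.

\bibitem[Bad1]{Bad1} A.I. Badulescu, Correspondance de Jacquet--Langlands pour les corps
locaux de caract\'eristique non nulle, Ann. Sci. \'Ec. Norm. Sup. 35 (2002), 695--747.

\bibitem[Bad2]{Bad2} A.I. Badulescu, Global Jacquet--Langlands correspondence,
multiplicity one and classification of automorphic representations (with an appendix by
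N. Grbac), Invent. Math. 172 (2008), 383--438.

\bibitem[BaBr]{BaBr} A.I. Badulescu, Un th\'eor\`eme de finitude (with an appendix by
P. Broussous), Compositio Math. 132 (2002), 177--190.

\bibitem[BHLS]{BHLS} A.I. Badulescu, G. Henniart, B. Lemaire, V. S\'echerre,
Sur le dual unitaire de $\GL_r (D)$, Amer. J. Math. 132 (2010), 1365--1396.

\bibitem[Bro]{Bro} P. Broussous, Minimal strata for $\GL (m,D)$,
J. Reine Angew. Math. 514 (1999), 199--236.

\bibitem[BrLe]{BrLe} P. Broussous, B. Lemaire, Building of $\GL (m,D)$ and centralizers,
Transform. Groups 7 (2002), 15--50.

\bibitem[BrTi]{BrTi} F. Bruhat, J. Tits, Sch\'emas en groupes et immeubles des groupes
classiques sur un corps local, Bull. Soc. Math. France 112 (1984), 259--301.

\bibitem[Bus]{Bus} C.J. Bushnell, Hereditary orders, Gauss sums and supercuspidal
representations of $\GL_N$, J. Reine Angew. Math. 375/376 (1987), 184--210.

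\bibitem[BuFr]{BuFr} C.J. Bushnell, A. Fr\"ohlich, Non-abelian congruence Gauss sums and
$p$-adic simple algebras, Proc. London Math. Soc. 50 (1985), 207--264.

\bibitem[BuHe]{BuHe} C.J. Bushnell, G. Henniart, The essentially tame local Langlands
correspondence, I, J. Amer. Math. Soc. 18 (2005), 685--710.

\bibitem[BuKu]{BuKu} C.J. Bushnell, P.C. Kutzko, The admissible dual of $\SL (N)$, I,
Ann. Sci. \'Ec. Norm. Sup. 26 (1993), 261--280.

\bibitem[DKV]{DKV} P. Deligne, D. Kazhdan, M.-F. Vign\'eras, Repr\'esentations des
alg\`ebres centrales simples $p$-adiques, in: \emph{Repr\'esentations des groupes
r\'eductifs sur un corps local}, Hermann, 1984, 33--117.

\bibitem[GoJa]{GoJa} R. Godement, H. Jacquet, \emph{Zeta functions of simple algebras},
Lecture Notes in Math. 260, Springer, 1972.

\bibitem[HaTa]{HaTa} M. Harris, R. Taylor, \emph{The geometry and cohomology of some
simple Shimura varieties}, Ann. of Math. Studies 151, Princeton, 2001.

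\bibitem[Hen]{Hen} G. Henniart, Une preuve simple des conjectures de Langlands pour
$\GL (n)$ sur un corps $p$-adique, Invent. Math. 139 (2000), 439--455.

\bibitem[HiSa]{HiSa} K. Hiraga, H. Saito, \emph{On L-packets for inner forms of $\SL_n$},
Mem. Amer. Math. Soc. 215 (2012), no. 1013.

\bibitem[HoMo]{HoMo} R. Howe, A. Moy, Minimal $K$-types for $\GL_n$ over a $p$-adic field,
Ast\'erisque 171--172 (1989), 257--273.

\bibitem[Jac]{Jac} H. Jacquet, Principal L-functions of the linear group,
Proc. Sympos. Pure Math. 33, part 2 (1979), 63--86.

\bibitem[LaRa]{LaRa} J. Lansky, A. Raghuram, On the correspondence of representations
between $\GL (n)$ and division algebras, Proc. Amer. Math. Soc. 131 (2003), 1641--1648.

\bibitem[LRS]{LRS} G. Laumon, M. Rapoport, U. Stuhler, $\mathcal D$-elliptic sheaves and
the Langlands correspondence, Invent. Math. 113 (1993), 217--338.

\bibitem[MoPr1]{MoPr1} A. Moy, G. Prasad, Unrefined minimal $K$-types for $p$-adic groups,
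Invent. Math. 116 (1994), 393--408.

\bibitem[MoPr2]{MoPr2} A. Moy, G. Prasad, Jacquet functors and unrefined minimal $K$-types,
Comment. Math. Helv. 71 (1996), 98--121.

\bibitem[RoSt]{RoSt} G.-C. Rota, W.G. Strang, A note on the joint spectral radius,
Indag. Math. 22 (1960), 379--381.

\bibitem[SeSt]{SeSt} V. S\'echerre, S. Stevens, Repr\'esentations lisses de $\GL_m (D)$, IV:
repr\'esentations supercuspidales, J. Inst. Math. Jussieu 7 (2008), 527--574.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Local fields}, Graduate Texts in Math. 67,
Springer, 1979.

\bibitem[Tad]{Tad} M. Tadi\'c, Induced representations of $\GL (n,A)$ for $p$-adic division
algebras $A$, J. Reine Angew. Math. 405 (1990), 48--77.

\bibitem[Tat]{Tat} J. Tate, Number theoretic background,
Proc. Sympos. Pure Math. 33, part 2 (1979), 3--26.

\bibitem[Ulm]{Ulm} D. Ulmer, Conductors of $\ell$-adic representations,
Proc. Amer. Math. Soc. 144 (2016), 2291--2299.

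\bibitem[Yu]{Yu} J.-K. Yu, Bruhat--Tits theory and buildings, in: \emph{Ottawa lectures on
admissible representations of reductive $p$-adic groups}, Fields Inst. Monogr. 26,
Amer. Math. Soc., 2009, 53--77.

\end{thebibliography}

\end{document}
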